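\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}[section]

\newcommand{\nn}{\mathbb{N}}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\cNP}{\mathfrak{NP}}
\DeclareMathOperator{\co}{co}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Beanland, Causey, Freeman, and Wallis that certain bounds on the Bourgain $\ell_p$ and $c_0$ indices define operator ideals. All four parts of the theorem follow from one lemma, which is proved by cutting a finite sequence into blocks from left to right. We use no minimal trees, coloring theorems, or ultrapowers. We also show that the operators with $c_0$ index at most $\omega^\xi$ form a closed ideal for every $\xi>0$.
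\end{abstract}

\title[Ideals determined by the Bourgain index]{Operator ideals determined by \\ the Bourgain index: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \textit{Mathematics Subject Classification}. Primary: 46B28; Secondary: 47L20, 03E10.}
\thanks{\textit{Key words}: operator ideals, Bourgain index, well-founded trees.}

\maketitle

\tableofcontents

\section{Introduction}

Bourgain \cite{Bo} measured how close a Banach space comes to containing $\ell_1$ by the order of a tree of finite sequences. Beanland, Causey, Freeman, and Wallis \cite{BCFW} extended this measurement to operators. They assign to an operator $A$ and to $1\leqslant p\leqslant\infty$ an index $\NP_p(A)$, which is an ordinal exactly when $A$ preserves no copy of $\ell_p$ (of $c_0$, if $p=\infty$). Write $\cNP_p^\xi$ for the class of operators with $\NP_p(A)\leqslant\omega^\xi$. Their main theorem on these classes \cite[Theorem 3.7]{BCFW} says that, for $\zeta>0$, the union $\bigcup_{\xi<\omega^\zeta}\cNP_p^\xi$ is an operator ideal, that $\cNP_1^{\omega^\zeta}$ and $\cNP_p^1$ are closed operator ideals, and that $\cNP_\infty^\zeta$ is a closed operator ideal when $\zeta$ is infinite. We give a new, self-contained proof of this result, which is Theorem \ref{ideals} below.

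The difficulty lies in bounding the index of a sum. In \cite{BCFW}, a large index is first witnessed by vectors indexed by one of Causey's minimal trees. His coloring lemmas \cite[Lemmas 3.1 and 3.2]{C1}, which refine ideas of Judd and Odell \cite{JO}, then produce a block tree by transfinite induction. The $c_0$ case also uses a Ramsey theorem for the nodes of a tree and the fact that an infinite index is a power of $\omega$. The class $\cNP_p^1$ is treated separately, once by ultrapowers and once by a finite blocking argument. The later work on related ideals and colorings that we know of \cite{C2,CD} also proceeds by extracting subtrees.

We extract no subtree. Instead, we read a single sequence from the tree of $A+B$, and cut it as soon as the terms read since the last cut have a combination on which $A$ is small. These combinations form a sequence in a tree of $B$, while the unfinished piece lies in a tree of $A$. Reading one more term lengthens one of the two, so the pair of their ranks decreases lexicographically. This is the whole proof of the product estimate. For $c_0$ we change the rule for cutting, and a natural sum of two ranks takes the place of the Ramsey theorem.

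Several ingredients have earlier sources. Cutting a finite set into successive maximal pieces is the ``standard representation'' used by Leung and Tang \cite{LT} to estimate the index of a composition of regular families. Lemma \ref{cut} adapts that device to trees of vectors, and it can be viewed as a rank function form of Causey's product lemmas. Natural sums are used for colorings of trees in \cite{C1,C2}. The routine Proposition \ref{easy}, the perturbation inequality in Lemma \ref{product}, and the use of Mazur's construction and of two classes of terms in Lemma \ref{c0} all follow \cite{BCFW}. Our contribution is to replace the combinatorial part of the proof.

Section 2 contains the cutting lemma and Section 3 the proof of the theorem. In Section 4, which is not needed for that proof, we count more carefully and show that $\cNP_\infty^\xi$ is a closed ideal for every $\xi>0$. This answers \cite[Question 9.1(i)]{BCFW} for $p=\infty$. We have not found the cases $1<\xi<\omega$ in the literature.

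\section{Trees, orders, and a cutting lemma}

\subsection{Ordinals and ranks}

Banach spaces may be real or complex and need not be separable. Operators are bounded and linear, and $\nn=\{1,2,\ldots\}$.

We use only elementary ordinal arithmetic (see \cite{M}). The ordinals below $\omega^\xi$ are closed under addition, and those below $\omega^{\omega^\xi}$ are closed under multiplication. The \emph{natural sum} $\alpha\oplus\beta$ is obtained by adding the Cantor normal forms of $\alpha$ and $\beta$ coefficient by coefficient. It is strictly increasing in each variable, and $\alpha\oplus\beta<\omega^\xi$ whenever $\alpha,\beta<\omega^\xi$.

For finite sequences $s$ and $t$, we write $|t|$ for the length of $t$, $t|_m$ for its first $m$ terms, and $s\cat t$ for the concatenation. A \emph{tree} is a set of finite sequences which contains $\varnothing$ and is closed under taking initial segments. Given a tree $T$, put $T^0=T$, obtain $T^{\gamma+1}$ by deleting the maximal members of $T^\gamma$, and take intersections at limit ordinals. The \emph{order} $o(T)$ is the least $\gamma$ for which $T^\gamma$ is empty. If there is no such $\gamma$, we put $o(T)=\infty$, and an upper bound involving $\infty$ is regarded as vacuous.

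Call an ordinal valued function $\varphi$ on $T$ \emph{decreasing} if $\varphi(t\cat x)<\varphi(t)$ whenever $t\cat x\in T$. We recall the standard fact that
\begin{equation}\label{rank}
o(T)\leqslant\alpha\quad\Longleftrightarrow\quad\text{there is a decreasing function }\varphi:T\to[0,\alpha).
\end{equation}
Indeed, if $o(T)\leqslant\alpha$, we may use the \emph{rank} $\rho_T(t)$, which is the unique $\gamma$ with $t\in T^\gamma\setminus T^{\gamma+1}$. Conversely, a decreasing function is at least $\gamma$ on $T^\gamma$, by induction on $\gamma$.

In particular, the order does not increase on passing to a smaller tree. If $o(T)<\infty$, then $o(T)=\rho_T(\varnothing)+1$ is a successor, and $|t|<o(T)$ for every $t\in T$. If all members of $T$ have length at most $d\in\nn\cup\{0\}$, then $o(T)\leqslant d+1$.

\subsection{Cutting lemma}

Fix $1\leqslant p\leqslant\infty$. For a sequence $t=(x_i)_{i=1}^n$ in a Banach space, let
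$$\co_p(t)=\Bigl\{\sum_{i=1}^n a_ix_i:\|(a_i)_{i=1}^n\|_p=1\Bigr\},$$
and let $\co_p(\varnothing)$ be empty. We call $u=(u_i)_{i=1}^m$ a $p$-\emph{block} of $t$ if $t=t_1\cat\cdots\cat t_m$ with $u_i\in\co_p(t_i)$ for each $i$. Note that $\co_p(u)\subset\co_p(t)$ if $u$ is a $p$-block or a subsequence of $t$. A tree is $p$-\emph{absolutely convex} if it contains all $p$-blocks of its members.

Suppose that $T$ is a $p$-absolutely convex tree and that $S\subset T$ is a tree. For $u\in S$, the \emph{remainders} after $u$ are the members of the tree
$$R_u=\{r: u\cat r\in T,\text{ and }u\cat y\notin S\text{ for every }y\in\co_p(r)\}.$$

\begin{lemma}\label{cut}
If $o(R_u)\leqslant\alpha$ for every $u\in S$, then $o(T)\leqslant\alpha\cdot o(S)$.
\end{lemma}

\begin{proof}
We may assume that $\alpha$ and $o(S)$ are ordinals. By induction on length, we assign to each $t\in T$ a pair $(u,r)$ with $u\in S$ and $r\in R_u$, such that $t=s\cat r$ for some $s$ of which $u$ is a $p$-block. Assign $(\varnothing,\varnothing)$ to $\varnothing$. Suppose that $t$ has the pair $(u,r)$ and that $t\cat x\in T$. Then $u\cat r\cat x$ is a $p$-block of $t\cat x$, so it lies in $T$.
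\begin{enumerate}[(a)]
\item If $r\cat x\in R_u$, assign $(u,r\cat x)$ to $t\cat x$.
\item Otherwise some $y\in\co_p(r\cat x)$ satisfies $u\cat y\in S$. Choose one, and assign $(u\cat y,\varnothing)$ to $t\cat x$.
\end{enumerate}
Now put
$$\varphi(t)=\alpha\cdot\rho_S(u)+\rho_{R_u}(r),$$
where $(u,r)$ is the pair of $t$. The second summand is less than $\alpha$, so $\varphi(t)<\alpha\cdot(\rho_S(u)+1)\leqslant\alpha\cdot o(S)$. In case (a), the first summand is unchanged and the second decreases. In case (b),
$$\varphi(t\cat x)<\alpha\cdot(\rho_S(u\cat y)+1)\leqslant\alpha\cdot\rho_S(u)\leqslant\varphi(t).$$
Hence $\varphi$ is decreasing, and \eqref{rank} applies.
\end{proof}

\section{The Bourgain index of a sum of operators}

For an operator $A:X\to Y$, $1\leqslant p\leqslant\infty$, and $K\geqslant1$, let $T_p(A,K)$ be the set of finite sequences $t$ in $X$ such that
$$\|x\|\leqslant1\quad\text{and}\quad\|Ax\|\geqslant 1/K\qquad\text{for every }x\in\co_p(t).$$
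This is a $p$-absolutely convex tree, and by homogeneity it is the tree $T_p(A,X,Y,K)$ of \cite{BCFW}. Put
$$\NP_p(A,K)=o(T_p(A,K)),\qquad \NP_p(A)=\sup_{K\geqslant1}\NP_p(A,K),$$
and let $\cNP_p^\xi$ be the class of operators $A$ with $\NP_p(A)\leqslant\omega^\xi$. The order of a tree is never a limit ordinal, so for $\xi>0$,
\begin{equation}\label{strict}
A\in\cNP_p^\xi\quad\Longleftrightarrow\quad\NP_p(A,K)<\omega^\xi\text{ for every }K\geqslant1.
\end{equation}

An \emph{operator ideal} is a class which contains the finite rank operators and is stable under sums and under composition on either side with arbitrary operators. It is \emph{closed} if it is also stable under norm limits. We first dispose of everything except sums.

\begin{proposition}\label{easy}
For $\xi>0$, the class $\cNP_p^\xi$ contains the finite rank operators and is stable under norm limits and under composition on either side with arbitrary operators.
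\end{proposition}

\begin{proof}
The operator $A$ maps each member of $T_p(A,K)$ to a linearly independent sequence. So if $A$ has finite rank $d$, then $\NP_p(A)\leqslant d+1$.

If $\|A-B\|\leqslant1/(2K)$, then $T_p(A,K)\subset T_p(B,2K)$. So if $A$ is a norm limit of members of $\cNP_p^\xi$, then $\NP_p(A,K)\leqslant\omega^\xi$ for every $K$.

Finally, consider a composition $ABC$, and let $c=\max\{1,\|A\|,\|C\|\}$. The map $(w_i)\mapsto(c^{-1}Cw_i)$ sends $T_p(ABC,K)$ into $T_p(B,c^2K)$. Composing it with the rank function of the latter tree and using \eqref{rank}, we get $\NP_p(ABC)\leqslant\NP_p(B)$.
\end{proof}

We now apply Lemma \ref{cut} twice. The first time, we cut in order to make $A$ small.

\begin{lemma}\label{product}
Let $A,B:X\to Y$ be operators and let $K\geqslant1$. Put $c_n=1$ if $p=1$, and $c_n=2^n$ if $1<p\leqslant\infty$. Then $\NP_p(A+B,K)\leqslant\alpha\beta$, where
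$$\beta=\NP_p(B,2K),\qquad \alpha=\sup\{\NP_p(A,2c_nK):n\in\nn,\ n\leqslant\beta\}.$$
\end{lemma}

\begin{proof}
Let $T=T_p(A+B,K)$ and
$$S=\{u\in T:\|Au_i\|<1/(2c_iK)\text{ for }1\leqslant i\leqslant|u|\}.$$
Suppose $u\in S$ and $x=\sum a_iu_i$ with $\|(a_i)\|_p=1$. For either choice of $(c_n)$ we have $\sum|a_i|/c_i\leqslant1$. Thus $\|Ax\|\leqslant1/(2K)$, and so $\|Bx\|\geqslant1/(2K)$. This shows that $S\subset T_p(B,2K)$, whence $o(S)\leqslant\beta$.

Fix $u\in S$ and put $n=|u|+1$, so that $n\leqslant\beta$. If $r\in R_u$ and $y\in\co_p(r)$, then $u\cat y$ lies in $T$ but not in $S$. Therefore $\|y\|\leqslant1$ and $\|Ay\|\geqslant1/(2c_nK)$. This shows that $R_u\subset T_p(A,2c_nK)$, whence $o(R_u)\leqslant\alpha$. Apply Lemma \ref{cut}.
\end{proof}

The second time, we cut in order to make the images under both operators basic.

\begin{lemma}\label{c0}
Let $A,B:X\to Y$ be operators and let $K\geqslant1$. Then
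$$\NP_\infty(A+B,K)\leqslant\omega\cdot\bigl(\NP_\infty(A,8K)\oplus\NP_\infty(B,8K)\bigr).$$
\end{lemma}

\begin{proof}
We may assume that both indices on the right are ordinals. For $v=(v_i)_{i=1}^m$ in $X$, the span of the vectors $Av_i$ and $Bv_i$ has real dimension at most $4m$. By the usual volume estimate, its unit sphere has a $1/2$-net with at most $5^{4m}$ points. Choose a norm one norming functional $f\in Y^*$ for each point of the net. Let $Z(v)\subset X$ be the common kernel of all the functionals $f\circ A$ and $f\circ B$. Then $Z(v)$ has codimension at most $2\cdot5^{4m}$, and
\begin{equation}\label{mazur}
\|Cx\|\leqslant2\|C(x+z)\|\qquad\text{for }C\in\{A,B\},\ x\in\operatorname{span}(v),\ z\in Z(v).
\end{equation}
Let $T=T_\infty(A+B,K)$ and
$$S=\{u\in T:u_j\in Z(u|_m)\text{ whenever }1\leqslant m<j\leqslant|u|\}.$$

We first bound the remainders. Fix $u\in S$, and put $n=|u|$ and $d_n=2\sum_{m=1}^n5^{4m}$. The subspace $\bigcap_{m=1}^nZ(u|_m)$, which is $X$ if $n=0$, has codimension at most $d_n$. If $u\cat r\in T$ and $|r|>d_n$, this subspace contains some $y\in\co_\infty(r)$. Then $u\cat y\in S$, so $r\notin R_u$. Hence $o(R_u)\leqslant d_n+1<\omega$.

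We next bound $o(S)$. For $u\in S$, let $u^A$ be the subsequence of those terms with $\|Au_i\|\geqslant1/(2K)$, and let $u^B$ be the complementary subsequence. Since $\|(A+B)u_i\|\geqslant1/K$, the terms of $u^B$ satisfy $\|Bu_i\|\geqslant1/(2K)$. Let $C$ stand for either $A$ or $B$, and take $x\in\co_\infty(u^C)$. Then $\|x\|\leqslant1$, and we can write $x=\sum a_iu_i$ with $|a_j|=1$ for some term $u_j$ of $u^C$. By \eqref{mazur}, every partial sum of $\sum a_iCu_i$ has norm at most $2\|Cx\|$. Subtracting two consecutive partial sums gives
$$1/(2K)\leqslant\|Cu_j\|\leqslant4\|Cx\|.$$
Thus $u^C\in T_\infty(C,8K)$. Appending a term to $u$ appends it to one of $u^A$, $u^B$ and leaves the other unchanged. Therefore
$$u\mapsto\rho_{T_\infty(A,8K)}(u^A)\oplus\rho_{T_\infty(B,8K)}(u^B)$$
is decreasing on $S$, and \eqref{rank} gives $o(S)\leqslant\NP_\infty(A,8K)\oplus\NP_\infty(B,8K)$. Apply Lemma \ref{cut}.
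\end{proof}

\begin{theorem}[{\cite[Theorem 3.7]{BCFW}}]\label{ideals}
Let $1\leqslant p\leqslant\infty$ and let $\zeta>0$ be an ordinal.
\begin{enumerate}[(i)]
\item The class $\bigcup_{\xi<\omega^\zeta}\cNP_p^\xi$ is an operator ideal.
\item The class $\cNP_1^{\omega^\zeta}$ is a closed operator ideal.
\item The class $\cNP_p^1$ is a closed operator ideal.
\item For infinite $\zeta$, the class $\cNP_\infty^\zeta$ is a closed operator ideal.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{easy}, only stability under sums remains. Let $A,B:X\to Y$ belong to the class in question, fix $K\geqslant1$, and let $\alpha,\beta$ be as in Lemma \ref{product}.

$(i)$ Choose $\xi<\omega^\zeta$ with $A,B\in\cNP_p^\xi$. Then $\alpha\beta\leqslant\omega^{\xi+\xi}$ for every $K$, and $\xi+\xi<\omega^\zeta$.

$(ii)$ Here $\alpha=\NP_1(A,2K)$ and $\beta=\NP_1(B,2K)$. By \eqref{strict}, both are less than $\omega^{\omega^\zeta}$, and hence so is $\alpha\beta$.

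$(iii)$ By \eqref{strict}, $\beta$ is finite and $\alpha$ is the maximum of finitely many integers. Hence $\alpha\beta<\omega$.

$(iv)$ By \eqref{strict}, the natural sum in Lemma \ref{c0} is less than $\omega^\zeta$. Hence $\NP_\infty(A+B,K)\leqslant\omega^{1+\zeta}=\omega^\zeta$.
\end{proof}

\section{Finite exponents}

In both applications above, the bound for $o(R_u)$ depends only on $|u|$. Lemma \ref{cut} replaces these bounds by their supremum. Adding them up instead saves a factor of $\omega$.

\begin{lemma}\label{cut2}
Let $T$, $S$, and $R_u$ be as in Lemma \ref{cut}. Suppose that $\alpha_0,\alpha_1,\ldots$ are ordinals less than $\omega^\xi$ and that $o(R_u)\leqslant\alpha_{|u|}$ for all $u\in S$. If $o(S)\leqslant\omega\gamma$, then $o(T)\leqslant\omega^\xi\gamma$.
\end{lemma}

\begin{proof}
Assign pairs to the members of $T$ as in the proof of Lemma \ref{cut}. If $t$ has the pair $(u,r)$, put $n=|u|$ and write $\rho_S(u)=\omega\beta+k$ with $\beta<\gamma$ and $k<\omega$. Define
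$$\varphi(t)=\omega^\xi\beta+(\alpha_{n+k}+\cdots+\alpha_{n+1})+\rho_{R_u}(r),$$
where the bracket is $0$ if $k=0$. Then $\omega^\xi\beta\leqslant\varphi(t)<\omega^\xi(\beta+1)\leqslant\omega^\xi\gamma$.

In case (a), only the last summand changes, and it decreases. In case (b), write $\rho_S(u\cat y)=\omega\beta'+k'$. If $\beta'<\beta$, then $\varphi(t\cat x)<\omega^\xi(\beta'+1)\leqslant\varphi(t)$. Otherwise $\beta'=\beta$ and $k'+1\leqslant k$. Since $\rho_{R_{u\cat y}}(\varnothing)<\alpha_{n+1}$, we then have
$$\varphi(t\cat x)<\omega^\xi\beta+(\alpha_{n+1+k'}+\cdots+\alpha_{n+1})\leqslant\varphi(t).$$
So $\varphi$ is decreasing, and \eqref{rank} applies.
\end{proof}

\begin{theorem}\label{finite}
Let $\xi>0$ be an ordinal.
\begin{enumerate}[(i)]
\item The class $\cNP_\infty^\xi$ is a closed operator ideal.
\item Let $1\leqslant p\leqslant\infty$ and let $\eta$ be an ordinal. If $A,B:X\to Y$ satisfy $A\in\cNP_p^\xi$ and $B\in\cNP_p^{1+\eta}$, then $A+B\in\cNP_p^{\xi+\eta}$.
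\end{enumerate}
\end{theorem}

\begin{proof}
$(i)$ Let $A,B\in\cNP_\infty^\xi$ and $K\geqslant1$, and take $T$ and $S$ from the proof of Lemma \ref{c0}. That proof gives $o(R_u)\leqslant d_{|u|}+1<\omega$ and, with \eqref{strict}, $o(S)<\omega^\xi$. Since $\omega^\xi$ is a limit ordinal, it equals $\omega\gamma$ for some $\gamma$. Lemma \ref{cut2}, applied with exponent $1$, gives $o(T)\leqslant\omega\gamma=\omega^\xi$. Thus $A+B\in\cNP_\infty^\xi$, and Proposition \ref{easy} gives the rest.

$(ii)$ Fix $K\geqslant1$, and take $T$ and $S$ from the proof of Lemma \ref{product}. By \eqref{strict}, the ordinals $\alpha_n=\NP_p(A,2c_{n+1}K)$ are less than $\omega^\xi$. We have $o(R_u)\leqslant\alpha_{|u|}$ and $o(S)\leqslant\omega\cdot\omega^\eta$, so Lemma \ref{cut2} gives $o(T)\leqslant\omega^{\xi+\eta}$.
\end{proof}

\section{Open questions and discussion}

It is asked in \cite[Question 9.2]{BCFW} whether the product estimates are optimal. If $A$ and $B$ have indices $\omega^m$ and $\omega^n$ with $m,n\in\nn$, Theorem \ref{finite}$(ii)$ lowers the bound $\omega^{m+n}$ for the index of $A+B$ to $\omega^{m+n-1}$. We do not know whether this bound is attained when $p<\infty$ and $m,n\geqslant2$.

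In Lemma \ref{product}, the case $p=1$ is special only because $(c_n)$ can be taken to be constant. For $p>1$, the inequality $\sum|a_i|/c_i\leqslant1$ forces $(c_n)$ to be unbounded. The ordinals $\NP_p(A,2c_nK)$ may then have supremum $\omega^{\omega^\zeta}$, although each of them is smaller. Our argument therefore does not settle the following case of \cite[Question 9.1]{BCFW}.

\begin{question}
Is $\cNP_p^{\omega^\zeta}$ an operator ideal when $1<p<\infty$ and $\zeta>0$?
\end{question}

\end{document}
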